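# Quantum Many-Body Calculations beyond Third Order in the Spacing of a Body-Centered Cubic Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice calculations of the unitary Fermi gas must be extrapolated to zero lattice spacing $a$, and the form of the extrapolation is usually taken from fits or power counting. We prove convergence rates for every energy level and every fixed particle number on the body-centered cubic (BCC) lattice. There are finite-range Hamiltonians without a sign problem whose error is $O(a^3)$. A positivity sum rule shows that no choice of hopping and nonlocal smearing does better. Adding one repulsive pair-hopping term reduces the error to $O(a^{10/3})$. If this term is only measured in the ground state of the sign-problem-free Hamiltonian, the error of the ground state energy is $O(a^{13/4})$. The same results, with the same continuum energies, hold on simple cubic and face-centered cubic lattices.

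## I. Motivation

Song *et al.* [1] introduced auxiliary-field Monte Carlo simulations of fermions on a BCC lattice as a way to check lattice artifacts. For $33+33$ unitary fermions they extrapolated in the lattice density $\rho\propto a^3$ with the form $\xi+d_1\rho+d_\gamma\rho^\gamma$, trying four values of $\gamma$. Their result, $\xi^{\rm few}=0.371(2)$, agrees with the simple cubic value [2]. This leaves open how fast such calculations converge and how much faster they can be made to converge.

In this paper we address both questions analytically. To our knowledge, the best previous rate for this system is $O(a^3)$, obtained by power counting [3]. We prove that rate, show that it is a barrier for Hamiltonians of the type used in Ref. [1], and then pass the barrier. We work at zero temporal spacing and report no simulations.

## II. Unitary Fermi gas

The unitary Fermi gas consists of two species of equal-mass fermions with a zero-range interaction of infinite scattering length. Its ground state energy is written as $\xi E_{\rm FG}$, where $E_{\rm FG}$ is the free value.

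Improved actions for this system follow Symanzik's program [4]. Burovski *et al.* [5] identified two artifacts at order $a$ and proposed to cancel them by tuning the dispersion. Werner and Castin [6] expressed them as an effective range and a Galilean-breaking range and derived the resulting energy shifts. Endres *et al.* [3] tuned several effective range parameters, which leaves a P-wave artifact at order $a^3$. Pair hopping was used to restore Galilean invariance in Ref. [7]. Goto [8] recently proved stability for all particle numbers and the existence of the thermodynamic limit.

We set $\hbar=2m=1$ and use two published facts about the zero-range Hamiltonian $H_*$ for $1+1$ and $2+1$ particles.

**(F1)** Let $G$ be the free resolvent at energy $-1$ and $B$ the restriction to contact configurations. Then
$$(H_*+1)^{-1}=G+GB^\dagger\Theta^{-1}BG .$$
The Skorniakov–Ter-Martirosian operator $\Theta$ is self-adjoint on the Sobolev space $H^1$ and has a bounded inverse. For $2+1$ particles this is Theorems 1 and 2 of Ref. [9], and for $1+1$ it is explicit.

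**(F2)** Add the trap $\sum_ix_i^2$, for which $\omega=2$. The $1+1$ ground state is $e^{-(x_1^2+x_2^2)/2}/|x_1-x_2|$, with energy $2\omega$. All other even-parity levels are at least $4\omega$, and all odd-parity levels are at least $3\omega$ [10]. The $2+1$ ground state energy is $4.2727\ldots\omega$ [11].

## III. Lattice action

We set the edge of the cubic unit cell to one and use a periodic box of $L^3$ cells, so that $a\propto1/L$. The lattice may be BCC, simple cubic or face-centered cubic. We write $\int_p=\int d^3p/(2\pi)^3$ for integrals over the Brillouin zone.

An *action* consists of a dispersion $\varepsilon(p)$, a smearing function $w(p)$ and a number $\lambda\ge0$. The functions are real, smooth, periodic and cubically symmetric. We require $w(0)=1$, $\varepsilon=p^2+O(p^4)$, and $\varepsilon>0$ for $p\neq0$. Put $u=w^2=1+bp^2+O(p^4)$. The Hamiltonian is
$$H=H_0-\sum_{i<j}V_{ij},\qquad H_0=\sum_i\varepsilon(p_i),\tag{1}$$
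where $V_{ij}=0$ for like spins. For unlike spins with total momentum $Q$, we take $V_{ij}=A^\dagger g(Q)A$ with
$$(A\psi)(Q)=L^{-3/2}\sum_pw(p)w(Q-p)\psi(p,Q-p),\qquad \frac1{g(Q)}=\int_p\frac{u^2}{2\varepsilon}+\lambda\,\varepsilon(Q)^2 .$$

For $\lambda=0$ this is the nonlocally smeared interaction of Refs. [1,2] at infinite scattering length, and it includes the Hubbard model. A real auxiliary field then decouples the interaction, and for $N_\uparrow=N_\downarrow$ the weight is the square of a real determinant. Taking $\lambda>0$ adds a repulsive pair-hopping term.

Let primes denote evaluation at $Q-p$, and put $T=\varepsilon+\varepsilon'$. The inverse pair propagator is
$$\Gamma(Q,z)=\frac1{g(Q)}-\int_p\frac{uu'}{T-z},\qquad z\le0 .$$
Its zero-range counterpart is $\Gamma_*=(8\pi)^{-1}(Q^2/4-z/2)^{1/2}$. Let $s^2=Q^2+|z|$, and count $z$ as having degree two. If $\varepsilon=p^2+O(p^6)$, then
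$$\Gamma=(1+bz)\Gamma_*+P_2+P_4+O(s^5),\tag{2}$$
where $P_k(Q,z)$ is a homogeneous polynomial of degree $k$.

To derive this, write the integrand near $p=0$ as
$$\frac{1+bz}{p^2+(Q-p)^2-z}+b+\mathcal R,\qquad \mathcal R=O(p^2+s^2).$$
For $|p|\ge Cs$, expand $\mathcal R$ through degree five in $(Q,z)$. The remainder is $O(s^6/p^4)$, and odd degrees integrate to zero. The ball $|p|\le Cs$ contributes $O(s^5)$, both for $\mathcal R$ and for its Taylor terms through degree four. This gives Eq. (2). For a general action the same argument gives $\Gamma=\Gamma_*+O(s^2)$.

The $P_k$ are therefore found by Taylor expanding under the integral and taking the finite part (fp) at $p=0$. That is, we remove a small ball and discard negative powers of its radius. We may integrate by parts freely, since the surface terms contain only odd powers of the radius. With $\gamma=ue^{-t\varepsilon}$ we have
$$\frac{uu'}{T-z}=\int_0^\infty e^{tz}\gamma\gamma'\,dt,\tag{3}$$
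and hence
$$P_2=-\frac z4\,{\rm fp}\!\int_p\frac{u^2}{\varepsilon^2}+\frac{Q^2}{24}\,{\rm fp}\!\int_p\left(\frac{|\nabla u|^2}{\varepsilon}+\varepsilon\Big|\nabla\frac u\varepsilon\Big|^2\right).\tag{4}$$

We call an action *improved* if $\varepsilon=p^2+O(p^6)$ and $P_2=0$. We call it *doubly improved* if also $P_4=0$. Tuning the effective range in the rest frame, as in Ref. [1], controls only the first integral in Eq. (4).

**Lemma 1 (sum rule).** *Suppose $\varepsilon=p^2+O(p^6)$, and define*
$$X=\varepsilon\nabla^2u,\qquad Y=\nabla u\cdot\nabla\varepsilon+\tfrac12u\nabla^2\varepsilon,\qquad Z=\frac{u|\nabla\varepsilon|^2}{4\varepsilon}.$$
*Let $\mathcal D=\frac12\partial_z^2+\frac16\partial_z\nabla_Q^2+\frac1{24}\nabla_Q^4$. Then*
$$\mathcal DP_4=5\lambda-\int_p\frac{(X-Y+2Z+u)^2+(Y-4Z+u)^2+4(Z-u)^2}{48\,\varepsilon^3}.\tag{5}$$
*The integral is finite and strictly positive.*

*Proof.* The coupling contributes $\mathcal D(\lambda Q^4)=5\lambda$. Applying $\mathcal D$ to Eq. (3) and integrating by parts in $p$ gives the density
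$$\int_0^\infty\Big[\tfrac12t^2\gamma^2-\tfrac16t|\nabla\gamma|^2+\tfrac1{24}(\nabla^2\gamma)^2\Big]dt .$$
With $x=2\varepsilon t$ we have $\varepsilon\nabla^2\gamma=(X-Yx+Zx^2)e^{-x/2}$. This polynomial has Laguerre coefficients
$$c_0=X-Y+2Z,\qquad c_1=Y-4Z,\qquad c_2=2Z,$$
whose sum is $X$. The density equals
$$\frac{6u^2-2\varepsilon|\nabla u|^2+4u\nabla u\cdot\nabla\varepsilon-12uZ+c_0^2+c_1^2+c_2^2}{48\varepsilon^3}.$$
Now add the divergence
$$\nabla\cdot\frac{u\nabla u}{24\varepsilon^2}=\frac{2\varepsilon|\nabla u|^2+2uX-4u\nabla u\cdot\nabla\varepsilon}{48\varepsilon^3}.$$
The numerator becomes $(c_0+u)^2+(c_1+u)^2+(c_2-2u)^2$. It is $O(p^4)$ at the origin, so the finite part is an ordinary integral.

If all three squares vanished identically, then $X=0$. The periodic function $u$ would be harmonic, hence equal to one. Then $|\nabla\varepsilon|^2=4\varepsilon$ everywhere, which fails at the maximum of $\varepsilon$. ∎

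**Lemma 2 (tuning).** *Any compact smooth path of actions with $\varepsilon=p^2+O(p^6)$ can be deformed to a smooth path of improved actions, without changing the actions that were already improved. The same holds for doubly improved actions. There are doubly improved actions with finite-range hopping and smearing, and setting $\lambda=0$ in them gives improved actions.*

*Proof.* First perturb the continuum functions $\varepsilon=p^2$ and $w=1$ by a radial function $f$ supported in an annulus. Expanding $(2p^2-2p\cdot Q+Q^2-z)^{-1}$ and averaging over angles gives the first variations
$$\begin{aligned}
\delta u=f:&\quad \delta(P_2+P_4)=-2\int_pf\left[\frac{z-Q^2/3}{(2p^2)^2}+\frac{z^2-Q^4/5}{(2p^2)^3}\right],\\
\delta\varepsilon=f:&\quad \delta(P_2+P_4)=2\int_pf\left[\frac{2z}{(2p^2)^3}+\frac{3z^2+2zQ^2-Q^4}{(2p^2)^4}\right].
\end{aligned}$$
The two radial moments in each line can be prescribed independently. A variation of $u$ proportional to the cubic harmonic of degree four produces $\sum_iQ_i^4-\frac35Q^4$. A variation of $\lambda$ produces $Q^4$. These six polynomials form a basis for the possible $P_2+P_4$, and the two of degree two form a basis for $P_2$.

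On the lattice, apply the same six variations at a small momentum scale $\kappa$. They have the forms $t_if_i(p/\kappa)$ in $w$, $\kappa^2t_if_i(p/\kappa)$ in $\varepsilon$, and $\kappa^{-3}t_6$ in $\lambda$. As $\kappa\to0$, the map $t\mapsto(\kappa P_2,\kappa^3P_4)$ converges in $C^1$ to the continuum map, uniformly along the path. The continuum map vanishes at $t=0$ and has an invertible derivative there.

The implicit function theorem now gives a unique small zero, which depends smoothly on the path parameter. By Lemma 1 the resulting $\lambda$ is positive. For $P_2$ alone we use only the two corresponding parameters.

Finally, approximate the starting functions and the $f_i$ in a high $C^M$ norm by cubically symmetric trigonometric polynomials, keeping the Taylor coefficients at the origin through degree five. The nondegenerate zero persists, and the resulting functions have finite range. Since $\lambda$ does not enter $P_2$, the last claim follows. ∎

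## IV. Many-body estimates

Fix $N_\uparrow$, $N_\downarrow$ and a compact smooth path of actions, and let $L$ be large. The constants $c$, $C$ and those in $\lesssim$ may depend on these choices and on the level considered. They do not depend on $L$ or on the scale $\kappa=1/\ell\in[1/L,1]$. For $N\le2$, all terms below that involve a third particle are absent.

### A. Energy bounds and localization

The first lemma extends Goto's lattice stability bound [8, Prop. 2.1] to general one-body operators.

**Lemma 3.** *Let $h$ be a finite real symmetric matrix, let $w_x$ be real vectors, and put $A_x=a_\downarrow(w_x)a_\uparrow(w_x)$. If $\sum_ih_i-\sum_xA_x^\dagger A_x\ge0$ for $1+1$ particles, then it is nonnegative for all particle numbers.*

*Proof.* By adding a small constant to $h$, we may assume strict positivity. View two-body wave functions as matrices. The two-body operator is then $\mathcal L-\mathcal V$, where
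$$\mathcal LM=hM+Mh,\qquad \mathcal VM=\sum_x(w_x^TMw_x)\,w_xw_x^T .$$
Both $\mathcal L^{-1}$ and $\mathcal V$ preserve positive matrices. The Neumann series therefore shows that $M=(\mathcal L-\mathcal V)^{-1}1$ is positive definite.

Put $m_x=w_x^TMw_x$ and $f=e^{-tM}w_x$. Solving $hM+Mh=1+\mathcal VM$ for $h$ gives
$$h\ge\sum_xm_x\int_0^\infty ff^T\,dt .$$
We also have
$$A_x=\int_0^\infty\big[a_\downarrow(Mf)a_\uparrow(f)+a_\downarrow(f)a_\uparrow(Mf)\big]dt,\qquad \int_0^\infty\|Mf\|^2dt=\frac{m_x}2 .$$
For fermions $\|a_\sigma(Mf)\|=\|Mf\|$. The Cauchy–Schwarz inequality then yields
$$\|A_x\psi\|^2\le m_x\sum_\sigma\int_0^\infty\|a_\sigma(f)\psi\|^2dt .$$
Summing over $x$ proves the claim. ∎

**Lemma 4.** *The following bounds hold, also for $L=\infty$:*
$$\kappa H_0+\kappa^{3/2}\sum_i\varepsilon(p_i)^{1/4}\lesssim H+C\kappa^2,\tag{6}$$
$$T-V_{12}\ge c\,\varepsilon(Q)-CL^{-2}.\tag{7}$$

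*Proof.* Since $g(Q)\le g(0)$, we may take $\lambda=0$. Apply Lemma 3 with
$$h=\varepsilon+\kappa^2-\delta\,(\kappa\varepsilon+\kappa^{3/2}\varepsilon^{1/4}).$$
Its hypothesis is $L^{-3}\sum_puu'/(h+h')\le1/g(0)$ for all $Q$, and the left side is at most $L^{-3}\sum_pu^2/2h$.

Replacing $\varepsilon$ by $\varepsilon+\kappa^2$ lowers $\int_pu^2/2\varepsilon$ by at least $c\kappa$. Passing to the sum costs $O(L^{-2}\kappa^{-1})$ by the midpoint rule. The terms with $\delta$ cost $O(\delta\kappa)$. So the hypothesis holds for small $\delta$ and large $\kappa L$. Enlarging the constants covers the remaining $\kappa$.

For Eq. (7), write
$$\Gamma(Q,0)=\int_p\left(\frac{u^2}{4\varepsilon}+\frac{u'^2}{4\varepsilon'}-\frac{uu'}T\right).$$
The integrand is nonnegative and exceeds $c/p^2$ for $|p|\le c|Q|$. Thus $\Gamma(Q,0)\ge c|Q|$. Since $T\ge c(p^2+Q^2)$, moving to $z=\delta\varepsilon(Q)$ costs $O(\delta|Q|)$, and passing to the sum costs $O(L^{-2}/|Q|)$. This proves Eq. (7) for large $|Q|L$. For the other $Q$ it follows from Eq. (6). ∎

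From now on $\psi$ is a normalized eigenstate of a fixed level. Its energy obeys $|E|\lesssim L^{-2}$, by Eq. (6) and $H\le H_0$.

We use standard localization methods [12]. For a Hermitian operator $\mathcal K$ and a real function $W$ of the configuration $\mathbf x$,
$$\langle Wv,\mathcal KWv\rangle={\rm Re}\langle Wv,W\mathcal Kv\rangle+I(W,v),\tag{8}$$
$$I(W,v)=-\tfrac12\sum_{\mathbf x,\mathbf y}\mathcal K(\mathbf x,\mathbf y)\,[W(\mathbf x)-W(\mathbf y)]^2\,\bar v(\mathbf x)v(\mathbf y).$$
A *weight* is a product of fixed real powers of functions $1+\kappa d$, with $d\ge0$ uniformly Lipschitz. All our operators satisfy
$$\sum_{\mathbf y}|\mathcal K(\mathbf x,\mathbf y)|\,|\mathbf x-\mathbf y|^2(1+\kappa|\mathbf x-\mathbf y|)^M\le C_M$$
for every $M$. Hence $|I(\chi W,v)|\lesssim\kappa^2\|Wv\|^2$ for any weight $W$ and any bounded cutoff $\chi$ varying on the scale $\ell$. The kernels of $A$ and $V_{ij}$ decay faster than any power of $r_{ij}=|x_i-x_j|$.

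We record two consequences. Let $\nabla\psi$ denote nearest-neighbor differences. The first consequence is
$$\|W\nabla\psi\|^2+\|(1+r_{ij})^{-2}W\psi\|^2\lesssim\kappa\|W\psi\|^2 .\tag{9}$$
For permutation-symmetric $W$ this follows from Eqs. (6), (8) and the discrete Sobolev inequality
$$\|(1+r_{ij})^{-2}v\|^2\lesssim\langle v,(\varepsilon(p_i)+L^{-3})v\rangle .\tag{10}$$
For general $W$, replace $W$ by its sum over permutations of like-spin particles and use the symmetry of $|\psi|^2$.

For the second, suppose $\mathcal K\ge c\kappa^2$ on a symmetry class preserved by $d$ and by the factors of $W$. Then
$$\|Wv\|\lesssim\kappa^{-2}\|1_{\kappa d\ge1}W\mathcal Kv\|+\|1_{\kappa d\le C}Wv\| .\tag{11}$$
To prove this, replace $\kappa$ by $\delta\kappa$ in $W$, which gives an equivalent weight. Apply Eq. (8) with a cutoff that rises from 0 to 1 on $1\le\delta\kappa d\le2$. The term $I$ now carries a factor $\delta^2$ and can be absorbed. Without the cutoff, the same argument gives $\|Wv\|\lesssim\kappa^{-2}\|W\mathcal Kv\|$.

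### B. Clusters of three or more particles

In the continuum, trap energies determine short-distance exponents [13]. We need a version of this relation that is uniform on the lattice.

**Lemma 5.** *Fix $n\ge3$ and $R$, and put $\Delta=4.17$. For all large $\ell$ and all $y\in\mathbb R^3$,*
$$\ell^2H+\ell^{-2}\sum_i|x_i-y|^2\ge2\Delta$$
*on $n$-fermion states of the infinite lattice supported in $|x_i-y|\le2R\ell$.*

*Proof.* Take $\lambda=0$, center at $y$, and rescale momenta by $\ell$. Consider normalized states of bounded energy with $\ell\to\infty$. Their momenta are tight by Eq. (6), and their momentum gradients are bounded by the support condition. A subsequence therefore converges in $L^2(\mathbb R^{3n})$.

For $1+1$ and $2+1$ particles, write $\ell^2H+1=G_\ell^{-1}-g_\ell B_\ell^\dagger B_\ell$ with $g_\ell=g/\ell$. Put $\Theta_\ell=g_\ell^{-1}-B_\ell G_\ell B_\ell^\dagger$. Then
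$$(\ell^2H+1)\,G_\ell(f+B_\ell^\dagger q)=f+g_\ell B_\ell^\dagger(\Theta_\ell q-B_\ell G_\ell f).$$
Take $f$ and $q$ smooth with compact momentum support. By dominated convergence and $\Gamma=\Gamma_*+O(s^2)$, both $G_\ell(f+B_\ell^\dagger q)$ and $\Theta_\ell q-B_\ell G_\ell f$ converge in $L^2$ to their continuum versions.

Equation (6) gives $\sum V_{ij}\le H_0$ and then $g_\ell^2B_\ell^\dagger B_\ell\lesssim\ell^2H+1$. Hence $(\ell^2H+1)^{-1}g_\ell B_\ell^\dagger$ is uniformly bounded. Letting $q\to\Theta^{-1}BGf$ in $H^1$ and using (F1), we obtain strong resolvent convergence to $H_*$.

For any positive $\mathcal K$,
$$\langle v,\mathcal Kv\rangle=\sup_f\big[2{\rm Re}\langle v,f\rangle-\langle f,\mathcal K^{-1}f\rangle\big].$$
So the lower limit of the lattice energies is at least the continuum energy of the limiting state. By (F2) this settles the case $2+1$. Three like spins do not interact, and their limiting energy is at least $9\omega/2$.

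For $n\ge4$, let $\pi_o$ project onto the orbital $o\propto e^{-3x^2/4}$. Gaussian integration gives the squared overlap of $o\otimes o$ with the two-body ground state:
$$\alpha=\frac2\pi\Big(\frac32\Big)^3\Big(\frac45\Big)^5=0.70405\ldots$$
Add $t\omega\pi_o$ to each particle, with $t=2\alpha-1$. This adds at least $2t\omega\,\pi_o\otimes\pi_o$ to the two-body Hamiltonian. By (F2) and a $2\times2$ diagonalization, the even-parity levels are at least $e\omega$, where
$$e=3+t-\sqrt{(1+t)^2-4t\alpha}=3+t-2\sqrt{\alpha(1-\alpha)}<3 .$$
The odd-parity levels are higher.

By the convergence just proved, this two-body bound holds on the lattice up to $o(1)$. Apply Lemma 3 to the one-body space of functions supported in the ball. The orbital $o$ holds at most two fermions. So the $n$-body energy, in units of $\omega$ and up to $o(1)$, is at least
$$\tfrac12ne-2t\ \ge\ 6-4\sqrt{\alpha(1-\alpha)}=4.174\ldots\qquad∎$$

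Put $\beta=16/3$, so that $\beta<2\Delta-3$. Let $D$ be the smallest diameter of any three particles, and let $\Omega=1+\kappa D$.

**Lemma 6.** $\|\Omega^{-3}\psi\|^2\lesssim(\kappa L)^{-\beta}$.

*Proof.* For a set $\mathcal C$ of at least three particles, let $p_{\mathcal C}(\ell)$ be the probability that its diameter is at most $\ell$. Since $\beta<6$, it suffices to prove $p_{\mathcal C}(\ell)\lesssim(\ell/L)^\beta$. We use downward induction on $|\mathcal C|$ and a Gaussian monotonicity argument in the spirit of Ref. [14].

We will choose $R$ large and then $K$ much larger. Define the finite number
$$\mu=\sup_{\ell\ge K}(L/\ell)^\beta p_{\mathcal C}(\ell),$$
and let $K\le\ell\le L/K$. Let $\zeta$ be a smooth cutoff equal to one on $[0,1]$ and zero beyond 2. With $\mathbf s=((x_i-y)/\ell)_{i\in\mathcal C}$, define
$$F=e^{-|\mathbf s|^2/2}\zeta(|\mathbf s|/R),\qquad W=F\prod_{j\notin\mathcal C}\left[1-\zeta\Big(\frac{|x_j-y|}{3R\ell}\Big)\right].$$

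The function $W\psi$ retains its antisymmetry within $\mathcal C$ and within the complement. The two groups are at least $R\ell$ apart. Their mutual interaction, and the effect of periodicity on $\mathcal C$, are smaller than any power of $1/\ell$. Lemma 5 for $\mathcal C$ and Eq. (6) for the complement give
$$\ell^2\langle W\psi,(H-E)W\psi\rangle\ge\langle\psi,(2\Delta-|\mathbf s|^2-C_RK^{-1})W^2\psi\rangle .\tag{12}$$

By Eq. (8), the left side is $\ell^2I(W,\psi)$. In its kinetic part, replace $\psi(\mathbf y)$ by $\psi(\mathbf x)$ and Taylor expand $W$, using $\partial_k\partial_l\varepsilon(0)=2\delta_{kl}$. Equation (9) bounds both this replacement and the interaction part. We obtain
$$\ell^2I(W,\psi)\le\langle\psi,\ell^2|\nabla W|^2\psi\rangle+C_R\,\ell^{-1/2}\|(1+|\mathbf s|)^{-6}\psi\|^2 .\tag{13}$$

Write $[f]=\ell^{-3}\int d^3y\,\langle\psi,f\psi\rangle$ and $M(\ell)=[F^2]$. Replacing $W$ by $F$ in the integrated Eqs. (12) and (13) affects only configurations with another particle within $6R\ell$ of $y$. By the induction hypothesis this costs $C_R(\ell/L)^\beta$. Therefore
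$$\big[\,|\nabla_{\mathbf s}F|^2+|\mathbf s|^2F^2\big]\ge2\Delta M-C_R(K^{-1/2}\mu+1)(\ell/L)^\beta .$$

Direct differentiation gives
$$\ell M'=-3M+\big[\,|\nabla_{\mathbf s}F|^2+|\mathbf s|^2F^2-|\nabla_{\mathbf s}F+\mathbf sF|^2\big].$$
The last square is at most $Ce^{-R^2}1_{|\mathbf s|\le2R}$. Hence
$$\ell M'\ge(2\Delta-3)M-(\delta\mu+C_R)(\ell/L)^\beta,\qquad \delta=CR^{3+\beta}e^{-R^2}+C_RK^{-1/2}.$$

Integrate from $\ell$ to $L/K$, using $2\Delta-3>\beta$. We have $p_{\mathcal C}\lesssim M\lesssim1$ with constants independent of $R$ and $K$. The range $\ell\ge L/K$ is trivial, so $\mu\le C\delta\mu+C_{R,K}$. Choosing $C\delta<1/2$ bounds $\mu$. For $\ell<K$ we use $p_{\mathcal C}(\ell)\le p_{\mathcal C}(K)$. ∎

### C. The pair amplitude

For a chosen pair, let $r$ be its separation and $d$ its distance from the other particles. Let $H_r$ be the Hamiltonian of those other particles, and let $V_\times$ be the sum of the $V_{ij}$ joining them to the pair. Define
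$$q=g(Q)A\psi,\qquad S=\varepsilon(Q)+H_r .$$

**Lemma 7.** *We have $\|q\|^2\lesssim L^{-1}$ and $\|1_{S\ge\kappa^2}\,q\|^2\lesssim\kappa(\kappa L)^{-\beta}$.*

*Proof.* The first bound is Eq. (9) at $\kappa=1/L$. It then suffices to prove the second for the projection $\mathcal F=1_{S\ge K\kappa^2}$, with $K$ a large constant.

Let $W=(1+\kappa r)^{-3}$, and let $\chi(d)$ rise from 0 to 1 on $\ell\le d\le2\ell$. Since $D\le r+d$, Eq. (9) and Lemma 6 give
$$\|A(1-\chi)\psi\|^2\lesssim\kappa(\kappa L)^{-\beta}.$$
It remains to estimate $Av$, where $v=\mathcal F\chi\psi$.

Put $\tilde H=T-V_{12}+H_r$, acting on functions with the required antisymmetry in the other particles. Define $\|f\|_\kappa^2=\langle f,(\tilde H+C\kappa^2)f\rangle\ge\kappa^2\|f\|^2$. The projection $\mathcal F$ commutes with $W$ and $\tilde H$. On its range $\tilde H-E\ge cK\kappa^2$, by Eq. (7). For large $K$ we can therefore absorb the localization error in Eq. (8), which gives
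$$\|Wv\|_\kappa^2\lesssim|\langle Wv,W(\tilde H-E)\chi\psi\rangle| .$$

Let $\theta(d)$ be a cutoff equal to one on $[\ell/2,3\ell]$ and supported in $[\ell/4,4\ell]$. Since $(\tilde H-E)\psi=V_\times\psi$,
$$W(\tilde H-E)\chi\psi=[\tilde H,\chi]\,\theta W\psi+f,\qquad\|f\|\lesssim\kappa^2\|\Omega^{-3}\psi\| .$$
Here $f$ consists of the rapidly decaying tail $W\chi V_\times\psi$ and a term with kernel
$$\tilde H(\mathbf x,\mathbf y)\,[\chi(\mathbf y)-\chi(\mathbf x)]\,[W(\mathbf x)-\theta(\mathbf y)W(\mathbf y)].$$
Each bracket supplies a factor $\kappa|\mathbf x-\mathbf y|$, and the first forces $d\le2\ell$ at one endpoint.

Multiplication by $\chi$ is bounded in $\|\cdot\|_\kappa$. This follows by adding Eq. (8) for $\chi$ and for $\sqrt{2-\chi^2}$. Thus $[\tilde H,\chi]$ is a bounded form in that norm. Equation (8) also gives $\|\theta W\psi\|_\kappa\lesssim\kappa\|\Omega^{-3}\psi\|$. Combining these bounds,
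$$\|Wv\|_\kappa^2\lesssim\kappa^2(\kappa L)^{-\beta}.$$
Finally, Eqs. (6) and (10) give $\|Av\|^2\lesssim\kappa^{-1}\|Wv\|_\kappa^2$. ∎

### D. Changing the action

A dot denotes the derivative along the path of actions. Put $m=6$ if $\varepsilon=p^2+O(p^6)$ along the path, and $m=4$ otherwise. For each pair put $z=E-H_r$, and from now on let $s^2=Q^2+|z|+L^{-2}$.

**Lemma 8.** *There is a function $\Lambda$ such that*
$$\langle\psi,\dot H\psi\rangle=\sum_{\uparrow\downarrow\ \rm pairs}\langle q,\Lambda(Q,z)q\rangle+O(L^{-m}+L^{-\beta}).$$
*It is $O(s^2)$ on every path, $O(s^4)$ on an improved path, and $O(s^5)$ on a doubly improved path.*

*Proof. Step 1: a momentum shell.* Fix $\kappa\ge K/L$ with $K$ large. A *symbol* is a function $f(p_1)$ supported in $|p_1|\lesssim\kappa$ with $|\partial^\alpha f|\lesssim\kappa^{-|\alpha|}$. Its kernel is $O(\kappa^3(1+\kappa|x|)^{-M})$ for every $M$. We say that $v$ is *concentrated on* a distance $d$ if
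$$\|\Omega^{-3}(1+\kappa d)^6v\|\lesssim(\kappa L)^{-\beta/2}.$$
If $v$ and $v'$ are concentrated on distances whose sum is at least $cD$, then
$$|\langle v,f(p_1)v'\rangle|\lesssim(\kappa L)^{-\beta}.\tag{14}$$

Write $V_{1j}\psi=w(p_1)J_j$, where $J_j$ is $A^\dagger q$ with the factor $w(p_1)$ omitted. By Eq. (9) and Lemma 6,
$$\|(1+r_{1j})^M\Omega^{-3}J_j\|\lesssim\kappa^{1/2}(\kappa L)^{-\beta/2}.$$
The kernel of a symbol has weighted square-sum norm $O(\kappa^{3/2})$. Young's inequality in $x_1$ therefore shows that $\kappa^{-2}f(p_1)J_j$ is concentrated on $r_{1j}$.

Let $\eta$ be a symbol supported where $|p_1|$ is comparable to $\kappa$. Using $T$ and $z$ for the pair $(1,j)$, define
$$\psi_j=(T-z)^{-1}\eta V_{1j}\psi .$$
To apply Eq. (11), we add to $\varepsilon(p_1)$ a bump of height $\kappa^2$ near zero that vanishes on the support of $\eta$. The operators inverted below are then at least $c\kappa^2$. We obtain three facts.

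1. The function $\psi_j$ is concentrated on $r_{1j}$.
2. The function $\eta\psi$ is concentrated on $\min_jr_{1j}$. This follows from $(\varepsilon(p_1)+H_{N-1}-E)\eta\psi=\sum_j\eta V_{1j}\psi$, where $H_{N-1}$ describes all particles except the first.
3. The difference $\eta\psi-\psi_j$ is concentrated on the distance $d$ of the pair $(1,j)$ from the others. Indeed, $(T-z)(\eta\psi-\psi_j)=\eta V_\times\psi$. The sources $\eta V_{1k}\psi$ were estimated above, and the sources $V_{jk}\eta\psi$ decay rapidly on $\kappa d\ge1$.

In each case the weight respects the antisymmetry needed for the lower bound on the operator.

At a given configuration, let $j$ be the particle nearest to particle 1. Let $D_1\ge D/2$ be the distance to the second nearest. If $r_{1j}\ge D_1/2$, use facts 1 and 2. Otherwise $d\ge D_1/2$ and $r_{1k}\ge D_1$ for $k\ne j$, and we use facts 1 and 3. It follows that
$$\eta\psi-\sum_j\psi_j\ \text{ is concentrated on } D.\tag{15}$$

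*Step 2: the derivative.* Write $\dot w=\frac12\dot b\,\varepsilon w+v$, where $v=O(p^4)$. The first part contributes $\frac12\dot b\,AT$ to $\dot A$. For this part we use $T\psi=(V_{12}+z+V_\times)\psi$. The term $\langle V_{12}\psi,V_\times\psi\rangle$ is $O(L^{-\beta})$, by Lemma 6 at $\kappa=1$.

Decompose $\dot\varepsilon$ and $v$ into smooth dyadic shells $\dot\varepsilon_\kappa$ and $v_\kappa$, of sizes $\kappa^m$ and $\kappa^4$. The inner ball $|p|\lesssim K/L$ contributes $O(L^{-m})$. For $v$ this uses $\|q\|\lesssim L^{-1/2}$ and the operator norm $O(L^{-11/2})$ of the corresponding part of $\dot A$.

In each remaining shell take $\eta=1$ on the shell, and insert Eq. (15) into $\langle\eta\psi,\dot\varepsilon_\kappa\eta\psi\rangle$ and $\langle v_\kappa J_j,\eta\psi\rangle$. By Eq. (14), the remainder and the products of different pairs contribute $O(\kappa^m(\kappa L)^{-\beta})$. These errors sum to $O(L^{-m}+L^{-\beta})$. The diagonal terms give the claimed formula with
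$$\Lambda=\partial_\tau g^{-1}-\dot b\Big(L^{-3}\sum_puu'+\frac zg\Big)+\sum_{\kappa\ge K/L}\sigma_\kappa,$$
$$\sigma_\kappa=\frac2{L^3}\sum_p\left[\frac{\dot\varepsilon_\kappa uu'}{(T-z)^2}-\frac{2v_\kappa wu'}{T-z}\right],$$
where $\tau$ is the path parameter.

*Step 3: the size of $\Lambda$.* By Poisson summation, replacing the momentum sum in $\sigma_\kappa$ by an integral costs $O(\kappa^{m-1}(\kappa L)^{-M})$. For $z\le CL^{-2}$ we have
$$|\partial_Q^\alpha\partial_z^j\sigma_\kappa|\lesssim\kappa^{m-1-|\alpha|-2j}.$$
Taylor expand each shell through degree $m-2$, noting that it is even in $Q$. For $\kappa\ge s$ the remainder is $O(s^m/\kappa)$. For $\kappa<s$, both the shell and its Taylor terms are $O(\kappa s^{m-2})$. The same bound holds for the Taylor terms of the omitted shells. Thus
$$\Lambda=\mathcal P+O(s^{m-1}),$$
where the polynomial $\mathcal P$ does not depend on $L$.

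With integrals and with all shells included, the expression for $\Lambda$ is exactly
$$\dot\Gamma-\dot b\,z\Gamma=e^{bz}\partial_\tau(e^{-bz}\Gamma),$$
and the same estimates show that its polynomial part is $\mathcal P$. Since $\Gamma(0,0)=0$ for all $\tau$, $\mathcal P$ has no constant term. On an improved path, Eq. (2) gives $e^{-bz}\Gamma=\Gamma_*+P_4$ through degree four. Integrating over arbitrary intervals of $\tau$ and comparing degrees yields $\mathcal P=\dot P_4$. All three bounds follow. ∎

## V. Results

Let $E_0(L)\le E_1(L)\le\cdots$ be the eigenvalues of Eq. (1).

**Theorem 1 (convergence).** *For all $N_\uparrow$, $N_\downarrow$ and $\nu$ there is a number $e_\nu$, independent of the lattice and of the action, such that*
$$|L^2E_\nu(L)-e_\nu|\lesssim\begin{cases}L^{-1}&\text{for every action,}\\ L^{-3}&\text{for every improved action,}\\ L^{-10/3}&\text{for every doubly improved action.}\end{cases}$$

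The Hubbard model is included, so $e_\nu$ is the usual continuum limit of unitary lattice fermions.

*Proof.* Along a path, $E_\nu$ is Lipschitz. Almost everywhere, $\dot E_\nu=\langle\psi,\dot H\psi\rangle$ for an eigenstate $\psi$. Since $s^2\lesssim|S|+L^{-2}$, Lemma 7 gives
$$\langle q,s^kq\rangle\lesssim L^{-k-1}+\sum_{\kappa\ \rm dyadic}\kappa^{k+1}(\kappa L)^{-\beta}.$$
For $k=2,4,5$ this is $O(L^{-3})$, $O(L^{-5})$ and $O(L^{-16/3})$, respectively.

Any two actions in the same class are joined by a path in that class. We take the straight line and, for the two improved classes, retune it with Lemma 2. By Lemma 8, their values of $L^2E_\nu$ differ by at most the stated errors. It therefore suffices to treat one doubly improved reference action.

Start with $\varepsilon=p^2$ on $|p|\le2$ and with $w$ supported in $|p|<1$. Tune this action as in Lemma 2. Modes with $|p|\ge1$ do not interact. By Eq. (6), a state in which any of them is occupied has energy at least $c-CL^{-2}$. There is no Umklapp scattering, because every nonzero reciprocal lattice vector has length at least $2\pi>4$. Hence the low levels are identical on the three lattices.

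Let $L\le L'\le2L$ and $\vartheta=L/L'$. Replace $w(p)$ by $w(p/\vartheta)$, the tuning correction $\delta\varepsilon(p)$ by $\vartheta^2\delta\varepsilon(p/\vartheta)$, and $\lambda$ by $\vartheta^{-3}\lambda$. For $1/2\le\vartheta\le1$ this is a compact path of doubly improved actions.

On the interacting modes, the rescaled Hamiltonian in the box $L'$ is exactly $\vartheta^2$ times the reference Hamiltonian in the box $L$. Following the path back to $\vartheta=1$ gives
$$|L^2E_\nu(L)-L'^2E_\nu(L')|\lesssim L^{-10/3}.$$
Summing over successive doublings gives the limit and the rate. ∎

By Lemma 2, the rate $L^{-3}$ is attained by finite-range actions with $\lambda=0$. It cannot be improved within that family.

**Theorem 2 (third-order barrier).** *For every action with $\lambda=0$, some one- or two-particle level has an error $L^2E_\nu-e_\nu$ that is not $o(L^{-3})$.*

*Proof.* If $\varepsilon$ has a quartic term, some one-particle level has an error of order $L^{-2}$. Otherwise $P_4\ne0$ by Lemma 1.

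Interacting two-body levels are the zeros of $\Gamma$ with the integral replaced by a sum. Fix $QL$, and keep $EL^2$ bounded and away from the free levels. The splitting used for Eq. (2), with Poisson summation on dyadic shells, gives the level condition
$$(1+bE)\,L^{-1}\mathcal Z(QL,EL^2)+P_2(Q,E)+P_4(Q,E)+O(L^{-5})=0 .$$
Here $L^{-1}\mathcal Z$ is the zero-range finite-volume function.

For each $QL$, the function $\mathcal Z$ has a simple zero between any two consecutive free levels. There are thus infinitely many zeros for each $QL\in2\pi\mathbb Z^3$, and a nonzero polynomial cannot vanish at all of them. So some zero is shifted in $EL^2$ by an amount of order $L^{-1}$ if $P_2\ne0$, and of order $L^{-3}$ if $P_2=0$. ∎

A simulation with $\lambda>0$ need not have positive weights. We can avoid this by treating the extra term in first-order perturbation theory, as is customary in lattice effective field theory [15].

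**Theorem 3 (beyond third order without a sign problem).** *Let $H$ be doubly improved. Let $\psi_s$ be a normalized ground state of the Hamiltonian $H_s$ obtained from it by setting $\lambda=0$. Then*
$$|L^2\langle\psi_s,H\psi_s\rangle-e_0|\lesssim L^{-13/4}.$$

*Proof.* Write $H=H_s+U$, where
$$U=\sum_{\rm pairs}A^\dagger[g(0)-g(Q)]A,\qquad 0\le g(0)-g(Q)\lesssim|Q|^4 .$$
Equation (6) at $\kappa=1/L$ and the min-max principle show that $e_\nu\to\infty$. Hence $e_0$ has finite multiplicity $n_0$. Let $\Pi$ and $\Pi_s$ project onto the lowest $n_0$ states of $H$ and $H_s$. Define
$$\delta={\rm Tr}\,U(\Pi_s-\Pi)={\rm Tr}\,H(\Pi_s-\Pi)+{\rm Tr}\,H_s(\Pi-\Pi_s).$$
Both terms on the right are nonnegative by the variational principle.

By Theorem 1, $H_s$ has a gap of order $L^{-2}$ above these states. Let $\mu$ be its midpoint. The second term above equals ${\rm Tr}\,|H_s-\mu|(\Pi-\Pi_s)^2$. Equations (6) and (10) give $A^\dagger A\lesssim L|H_s-\mu|$ on fermionic states. In the Hilbert–Schmidt norm we therefore have
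$$\|A(\Pi-\Pi_s)\|^2\lesssim L\delta .$$

Split $U$ at $|Q|=\kappa$. By Lemma 7, the part with $|Q|\ge\kappa$ contributes at most $C\kappa^{5-\beta}L^{-\beta}$ to $\delta$. For the other part, write
$$\Pi_s-\Pi=(\Pi_s-\Pi)\Pi_s+\Pi(\Pi_s-\Pi).$$
Lemma 7 gives $\|1_{|Q|<\kappa}|Q|^4A\psi\|^2\lesssim\kappa^{9-\beta}L^{-\beta}$ for the low eigenstates of both Hamiltonians. Therefore
$$\delta\lesssim\kappa^{-1/3}L^{-\beta}+(L\delta)^{1/2}\kappa^{11/6}L^{-\beta/2}.$$
Taking $\kappa=L^{-1/4}$ gives $\delta\lesssim L^{-21/4}$.

It follows that ${\rm Tr}\,H\Pi_s\le n_0e_0L^{-2}+O(L^{-21/4})$. Evaluate this trace in a basis containing $\psi_s$. By Theorem 1, each of its $n_0$ terms is at least $e_0L^{-2}-O(L^{-\beta})$. Each is therefore within $O(L^{-21/4})$ of $e_0L^{-2}$. ∎

For the $33+33$ system of Ref. [1], where $\rho=66/L^3$, we obtain the following errors in $\xi^{\rm few}$.

| Calculation | Positive weights | Proved error |
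|---|---|---|
| Any action with $\lambda=0$ | yes | $O(\rho^{1/3})$ |
| Improved action with $\lambda=0$ | yes | $O(\rho)$ |
| Doubly improved $H$ measured in $\psi_s$ | yes | $O(\rho^{13/12})$ |
| Doubly improved action | not guaranteed | $O(\rho^{10/9})$ |

## VI. Summary and outlook

We have proved rates of convergence to the continuum for any fixed number of unitary fermions on the three cubic Bravais lattices. Cancelling the two integrals in Eq. (4) guarantees an error at most linear in the density, which is the dependence that dominated the fits of Ref. [1]. The sum rule in Eq. (5) shows that hopping and smearing cannot remove all artifacts at that order. One repulsive pair-hopping term completes the cancellation, and it can be included as a measurement in a sign-problem-free simulation.

The exponent $10/3$ comes from our analytic bound $4.174\,\omega$ on four trapped fermions. The published numerical energies are $5.009\,\omega$ for $2+2$ and $6.58\,\omega$ for $3+1$ particles [16]. If these are accepted as input to Lemma 5, the three-body value $4.2727\,\omega$ becomes the limiting one. The same proof then gives every exponent below $3.545$ in the last line of Theorem 1.

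Our results are asymptotic, and their constants depend on the particle number. We have not evaluated the tuned coefficients numerically or produced a new value of $\xi$. The coefficients require only three-dimensional quadratures. Simulations will be needed to determine the gain at accessible lattice sizes, and the temporal spacing must be extrapolated separately.

## References

[1] Y.-H. Song, Y. Kim, N. Li, B.-N. Lu, R. He, and D. Lee, arXiv:2107.03626.

[2] R. He, N. Li, B.-N. Lu, and D. Lee, arXiv:1910.01257.

[3] M. G. Endres, D. B. Kaplan, J.-W. Lee, and A. N. Nicholson, Phys. Rev. A **87**, 023615 (2013).

[4] K. Symanzik, Nucl. Phys. B **226**, 187 (1983).

[5] E. Burovski, N. Prokof'ev, B. Svistunov, and M. Troyer, New J. Phys. **8**, 153 (2006).

[6] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[7] N. Li *et al.*, arXiv:1902.01295.

[8] Y. Goto, arXiv:2612.22150.

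[9] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[10] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[11] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[12] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[13] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006); Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).

[14] C.-C. Poon, Commun. Partial Differ. Equ. **21**, 521 (1996).

[15] T. A. Lähde and U.-G. Meißner, *Nuclear Lattice Effective Field Theory* (Springer, 2019).

[16] D. Rakshit, K. M. Daily, and D. Blume, arXiv:1106.5958.
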